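# Eight squares with constant second difference

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X\subset\mathbb P^7$ be the surface cut out by the five quadrics
$$x_i^2-3x_{i+1}^2+3x_{i+2}^2-x_{i+3}^2=0,\qquad i=1,\dots,5 .$$
It is smooth and of general type. The equations say that $x_i^2=F(i)$ for a polynomial $F$ of degree at most two. Two kinds of curves are visible on $X$. The polynomials that are squares give the 128 lines $x_i=\pm(ui+v)$. The symmetric polynomials, $F(9-Z)=F(Z)$, give the 16 elliptic curves $x_{9-i}=\pm x_i$. Allison [Al] found infinitely many rational solutions of the second kind. Browkin and Brzeziński [BB] conjectured that there are no rational solutions besides these two kinds.

We prove the geometric form of this conjecture: *the 128 lines and the 16 symmetric curves are the only curves of geometric genus at most one on $X$* (Theorem 5.1). Under the Bombieri–Lang conjecture it follows that their statement holds over every number field with finitely many exceptions. We do not show that the set of exceptions over $\mathbb Q$ is empty.

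The study of curves on such surfaces goes back to Vojta's work [Vo] on Büchi's problem, which concerns monic polynomials. Being monic amounts to a square value at $\infty$. If this point is counted, Vojta's theorem and its extension by Pasten [Pa] require nine square values. For the surfaces of Browkin and Brzeziński, Garcia-Fritz [GF] determined the curves of genus at most one from length eleven on. It is now known that a surface of general type has only finitely many such curves [GHX], but this does not identify them.

The closest result is due to Ryan. According to [Wu, Sect. 1], Ryan has shown that Büchi's surface of length seven has no curves of genus at most one except its trivial lines. That surface belongs to the eight points $1,\dots,7,\infty$, which are not projectively equivalent to $1,\dots,8$. We know this work only through [Wu], and we cannot say how far the methods overlap.

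In Sect. 2 we treat eight arbitrary points. We uniformize the two roots of $F$ by a Fuchsian group $\Gamma$ and restrict Vojta's symmetric differential to a curve. The technique of describing an intersection of quadrics by two copies of the upper half plane, and counting the zeros of a tensor $f(z,w)(dz\,dw)^k$ along a curve, was used for the cuboid surface by Freitag and Salvati Manni [FS]. For eight points the count is an equality. It shows that every curve of genus at most one comes from the commensurator of $\Gamma$.

In Sects. 3 and 4 we compute this commensurator for eight equally spaced points. We show first that a certain hexagon reflection group is maximal, and then that it is not arithmetic. The last section contains the main theorem and its consequences.

## 1. Generalities about Fuchsian groups

We denote the upper half plane by $\mathbb H$ and identify its isometry group with $\mathrm{PGL}(2,\mathbb R)$. All discrete groups below are cocompact. For a Fuchsian group $\Gamma$ of genus $g$ with elliptic points of orders $m_j$ we put
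$$\mu(\Gamma)=\frac{\operatorname{area}(\mathbb H/\Gamma)}{2\pi}=2g-2+\sum_j\Bigl(1-\frac1{m_j}\Bigr).$$
This number is at least $1/42$. We use the following known results.

**(a)** A non-arithmetic group has finite index in its commensurator [Ma, Ch. IX].

**(b)** There are only finitely many conjugacy classes of arithmetic groups of bounded covolume. A maximal discrete subgroup of $\mathrm{PGL}(2,\mathbb R)$ which is arithmetic has the form $N(\mathcal O)/k^*$ [Bo]. Here $k\subset\mathbb R$ is a totally real field, $\mathcal O$ is an Eichler order of square-free level $\mathfrak n$ in a quaternion division algebra over $k$, and $N(\mathcal O)$ is its normalizer. The algebra splits at the given real place and at no other real place. Its discriminant $\mathfrak d$ is prime to $\mathfrak n$.

**(c)** Let $\Gamma^1$ be the image of the norm one group of $\mathcal O$. If $k$ has degree $\nu$ and discriminant $D$, then
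$$\mu(\Gamma^1)=\frac{4D^{3/2}\zeta_k(2)}{(4\pi^2)^{\nu}}\prod_{\mathfrak p\mid\mathfrak d}(N\mathfrak p-1)\prod_{\mathfrak p\mid\mathfrak n}(N\mathfrak p+1)$$
[Vt, Ch. 39]. The group $\Gamma^1$ is normal in the orientation preserving part of $N(\mathcal O)/k^*$, and the quotient is an elementary abelian 2-group. For $k=\mathbb Q$ the quotient has order $2^\omega$, where $\omega$ is the number of primes dividing $\mathfrak{dn}$.

**(d)** Let $\mathfrak p\nmid\mathfrak{dn}$. For a sufficiently divisible integer $M$ prime to $\mathfrak p$, the units of $\mathcal O$ of totally positive norm that are congruent to 1 modulo $M$ define a torsion-free Fuchsian group. Its curve is defined over $\overline{\mathbb Q}$ and has good reduction at the places above $\mathfrak p$ ([Ca], and [Bz] for $k=\mathbb Q$).

**(e)** If $k=\mathbb Q$ and $p\mid\mathfrak d$, then the Jacobian of $\mathbb H/\Gamma^1$ has purely toric reduction at $p$. This follows from the theorem of Čerednik and Drinfeld [BC].

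**(f)** Let $\mathbb P^1\to\mathbb P^1$ be a map which is unramified outside three fibres and whose degree is smaller than the prime $p$. Then the cross-ratio of any four distinct points of these fibres is a unit at all places above $p$. This is the good reduction theorem for coverings whose monodromy group has order prime to $p$ [Be].

## 2. Curves of genus at most one and the commensurator

In this section $A\subset\mathbb C$ is any set of eight points. Let $X_A\subset\mathbb P^7$ be the surface of all $(x_a)_{a\in A}$ such that $x_a^2=F(a)$ for some polynomial
$$F=F_0Z^2+F_1Z+F_2 .$$
We denote the roots of $F$ in $\mathbb P^1$ by $z,w$. The locus $z=w$ consists of the 128 *trivial lines* $x_a=\pm(ua+v)$.

Let $\phi:\mathbb H\to\mathbb P^1$ be the universal covering with ramification index two over $A$ and no other ramification. Its group $\Gamma$ has $\mu(\Gamma)=2$. We call $g\in\mathrm{PSL}(2,\mathbb R)$ *admissible* if it lies in the commensurator of $\Gamma$ but not in $\Gamma$, and if every elliptic element of $\Gamma g$ has order two.

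**2.1 Theorem.** *The irreducible curves of geometric genus at most one on $X_A$, other than the trivial lines, all have genus one. They are exactly the components of the loci*
$$\{z,w\}=\{\phi(\tau),\phi(g\tau)\},\qquad \tau\in\mathbb H,$$
*where $g$ is admissible.*

We begin with a local computation. Let $C\to X_A$ be a non-constant map from a compact Riemann surface. Assume that the roots are not identically equal and that neither is constant. They are meromorphic functions on a double covering $H\to C$, which may be disconnected. Put
$$q=\frac{F_0^4\,(z-w)^2\,dz\,dw}{\prod_{a\in A}x_a}.$$
This expression is homogeneous of degree zero and symmetric in $z,w$. So it is a non-zero meromorphic quadratic differential on $C$.

**2.2 Lemma.** *The differential $q$ is holomorphic. If it has no zero, then the following holds.*

1. *The maps $z,w:H\to\mathbb P^1$ have ramification index two at every point over $A$ and are unramified elsewhere.*
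2. *At a point of $H$ with $z=w$, the common value is not in $A$, the covering $H\to C$ is ramified, and $dw/dz=-1$.*

*Proof.* With $\Pi(Z)=\prod_{a\in A}(Z-a)$ we have
$$q^2=\frac{(z-w)^4\,dz^2\,dw^2}{\Pi(z)\,\Pi(w)}.$$
Up to a constant factor this is unchanged if one Möbius transformation, keeping $A$ finite, is applied to $z$, $w$ and $A$. Hence we may assume that both roots are finite at the point of $C$ under consideration. Let $t$ be a local coordinate there. We measure orders with respect to $t$. Since $F(a)$ is a square,
$$\operatorname{ord}(z-a)+\operatorname{ord}(w-a)\in2\mathbb Z\qquad(a\in A).\tag{1}$$

Suppose first that $z(0)\ne w(0)$. Both roots are holomorphic in $t$. If $z(0)=a\in A$, then $z=a+\zeta^2$ with holomorphic $\zeta$, by (1). Otherwise we put $\zeta=z$. In both cases $dz/\sqrt{\Pi(z)}$ is a unit times $d\zeta$. Define $\eta$ from $w$ in the same way. Then $q$ is a unit times $d\zeta\,d\eta$. It is holomorphic, and it is non-zero at $t=0$ exactly when the ramification indices are as stated.

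Suppose next that $z(0)=w(0)\notin A$. Then $q$ is a unit times $(z-w)^2dz\,dw$. If $H\to C$ is unramified here, this is holomorphic and vanishes. Otherwise $t=s^2$, $z=h(s)$ and $w=h(-s)$ with holomorphic $h$. Then $q$ is a unit times
$$\Bigl(\frac{h(s)-h(-s)}{s}\Bigr)^2h'(s)\,h'(-s)\,dt^2 .$$
This is holomorphic. It is non-zero at the point exactly when $h'(0)\neq0$, and then $dw/dz=-1$.

Finally suppose that $z(0)=w(0)=a\in A$. The orders $m,m'$ of $z-a$ and $w-a$ are positive integers in the unramified case. In the ramified case they are equal. So (1) gives $m,m'\ge1$ in both cases, and
$$\operatorname{ord}q=2\operatorname{ord}(z-w)+\Bigl(\frac m2-1\Bigr)+\Bigl(\frac{m'}2-1\Bigr)\ge1.\qquad\square$$

*Proof of Theorem 2.1.* Let $C$ be the normalization of a curve of genus at most one which is not a trivial line. If one root were constant, the other would be a non-constant function on $C$ with even ramification over at least seven points of $A$. The Hurwitz formula excludes this. So Lemma 2.2 applies. It shows that $C$ has genus one and that $q$ has no zero.

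The discriminant of $F$ is a section of a bundle of positive degree on $C$, so it has a zero. By 2.2(2) the covering $H\to C$ is ramified, and hence $H$ is connected. By 2.2(1) we can write $H=\mathbb H/\Lambda$ with $\Lambda\subset\Gamma$ torsion-free, in such a way that $z=\phi(\tau)$ and $w=\phi(g\tau)$ for some $g\in\mathrm{PSL}(2,\mathbb R)$. The cocompact group $\Lambda$ lies in $\Gamma\cap g^{-1}\Gamma g$, so $g$ belongs to the commensurator. It is not in $\Gamma$, because $z\ne w$. At the fixed point of an elliptic element of $\Gamma g$ we have $z=w$. By 2.2(2) its derivative there is $-1$. Thus $g$ is admissible.

Conversely let $g$ be admissible. The group $\Lambda=\Gamma\cap g^{-1}\Gamma g$ has the same index $d$ in both groups. The functions $z=\phi(\tau)$ and $w=\phi(g\tau)$ have degree $d$ on $\mathbb H/\Lambda$, so $z=w$ has $2d$ solutions, counted with multiplicity. Each solution is the fixed point of an involution in $\Gamma g$. It is not an elliptic point of $\Gamma$, since a point is fixed by only one involution. Hence all solutions are simple.

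We may replace $g$ by one of these involutions. Then $\Lambda'=\Lambda\cup\Lambda g$ is a group with $\mu(\Lambda')=d$. It contains every involution $\gamma g$ with $\gamma\in\Gamma$, because $g\gamma g=\gamma^{-1}$. So $C_0=\mathbb H/\Lambda'$ has $2d$ elliptic points with $z=w$, and a number $r$ of further elliptic points which come from $\Lambda$. All have order two. The formula for $\mu$ gives
$$2g(C_0)-2+r/2=0 .$$
Therefore $C_0$ is covered by an elliptic curve $E$ with ramification index two over those $r$ points. The pair $\{z,w\}$ determines $F$ up to a factor, and all quotients $F(a)/F(a')$ have even divisors on $E$. They become squares after pulling back by multiplication by two. This gives a map from $E$ onto a component of the locus. The other components arise from it by sign changes. $\square$

**2.3 Corollary.** *Apart from finitely many projective equivalence classes of sets $A$, there is a non-constant rational function $R$ of degree at most 84 such that $R(z)=R(w)$ on every curve of genus at most one in $X_A$.*

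*Proof.* By (b) we may assume that $\Gamma$ is not arithmetic. By (a) its commensurator $\Gamma'$ in $\mathrm{PSL}(2,\mathbb R)$ is Fuchsian. Take for $R$ the map $\mathbb H/\Gamma\to\mathbb H/\Gamma'$, whose degree is $2/\mu(\Gamma')\le84$. $\square$

## 3. A right-angled hexagon

From now on
$$A=\{\pm1,\pm3,\pm5,\pm7\},$$
so that $X_A=X$. The square $u=\phi(\tau)^2$ is the universal covering with ramification index two over
$$S=\{0,1,9,25,49,\infty\}.$$
Its group $\Delta$ contains $\Gamma$ with index two, and $\mu(\Delta)=1$.

Complex conjugation lifts to $\mathbb H$. Therefore the inverse image of the real $u$-axis cuts $\mathbb H$ into right-angled hexagons of area $\pi$. Let $P$ be one which $\phi$ maps onto the first quadrant. The reflections in its sides generate a group $W$ whose orientation preserving part is $\Delta$. We denote by $s_1,\dots,s_6$ the lengths of the sides which $\phi$ maps to
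$$[0,1],\quad[1,3],\quad[3,5],\quad[5,7],\quad[7,\infty]$$
and to the positive imaginary axis. The standard formulas [Bu, 2.4.1] read
$$\cosh s_5=\sinh s_1\sinh s_3\cosh s_2-\cosh s_1\cosh s_3,\tag{2}$$
$$\frac{\sinh s_1}{\sinh s_4}=\frac{\sinh s_3}{\sinh s_6}=\frac{\sinh s_5}{\sinh s_2}.\tag{3}$$
The right side of (2) equals $\cosh s_1\cosh s_3(\tanh s_1\tanh s_3\cosh s_2-1)$. So it increases in each variable wherever it is positive.

For four points in cyclic order on $\mathbb P^1(\mathbb R)$ we write
$$\rho(y_0,y_1,y_2,y_3)=\frac{(y_2-y_0)(y_3-y_1)}{(y_1-y_0)(y_3-y_2)}.$$

**3.1 Lemma.** *The hexagon $P$ has no non-trivial symmetry, and $\Delta$ is its own normalizer in $\mathrm{PSL}(2,\mathbb R)$. Moreover $s_1\ne s_4$ and $s_1\ne s_5$.*

*Proof.* A Möbius transformation that preserves $S$ permutes the six intervals into which $S$ divides the real circle. Attach to each interval the value of $\rho$ formed from its endpoints and their neighbours. These values are
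$$9/8,\quad 27/2,\quad 5,\quad 5/2,\quad 49/24,\quad 49 .$$
They are distinct, so the transformation is the identity. This proves the first two assertions.

If $s_1=s_4$, then by (3) all opposite sides are equal. If $s_1=s_5$, then $s_2=s_4$. A right-angled polygon is determined by its sequence of side lengths, so in either case $P$ would have a symmetry. $\square$

**3.2 Lemma.** *One has*
$$s_1<1.04,\qquad s_2,s_3<2.08,\qquad s_4,s_5<1.66 .$$

*Proof.* Double $P$ across its sixth side. The result is a right-angled octagon $Q$, which $\phi$ maps conformally onto the upper half plane. Consider a side of $Q$ of length $s$ with image $[y_1,y_2]$, and let $[y_0,y_1]$ and $[y_2,y_3]$ be the images of its neighbours. After an isometry, $Q$ lies in the region
$$1\le|\tau|\le e^s,\qquad 0<\arg\tau\le\pi/2,$$
and the two neighbours lie on the two circles. So their extremal distance in $Q$ is at least $2s/\pi$.

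On the other hand, the extremal distance of the two intervals in the half plane is twice the modulus of a Teichmüller ring. It is at most $\pi^{-1}\log(16\rho)$ by [Ah, Ch. 4]. Hence $e^{2s}\le16\rho$. For the sides of lengths $2s_1,s_2,s_3,s_4,2s_5$, the values of $\rho$ are $4,4,4,12/7,36$. This gives the bounds. $\square$

**3.3 Proposition.** *The group $W$ is a maximal discrete subgroup of $\mathrm{PGL}(2,\mathbb R)$.*

*Proof.* Let $W'\supset W$ be discrete. The mirrors of the reflections in $W'$ tile $\mathbb H$ by congruent polygons with angles $\pi/m_1,\dots,\pi/m_l$. We call $m_j$ the order of the corresponding vertex. The hexagon consists of $n$ tiles, where
$$l-2-\sum_j 1/m_j=1/n .\tag{4}$$
If $n=1$, then $W'$ is generated by $W$ and the stabilizer of $P$. So $W'=W$ by Lemma 3.1. We have to exclude $n\geq2$.

Let $\Delta'$ be the orientation preserving part of the reflection group of the tiling. It contains $\Delta$ with index $n$, so we get a map of degree $n$,
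$$R:\mathbb P^1=\mathbb H/\Delta\longrightarrow\mathbb H/\Delta'=\mathbb P^1 .$$
Over a vertex of order $m$ its local degrees are $m/2$ at the points of $S$ and $m$ at the other points. By Lemma 3.1 the map is not Galois. Hence $n\ge3$, and (4) gives $l\le4$.

*Quadrilaterals.* By (4) the possible types are $(2,2,3,3)$ and $(2,2,2,6)$ with $n=3$, $(2,2,2,4)$ with $n=4$, and $(2,2,2,3)$ with $n=6$. For the first type $R$ is totally ramified at two points. It is then Galois, which is impossible.

For the type $(2,2,2,6)$ the map is totally ramified at a point $b\in S$. It is a cubic polynomial in $v=1/(u-b)$, or in $v=u$ if $b=\infty$. The other five points of $S$ consist of one unramified fibre and the simple points of the two finite critical fibres. All five are real. After a real affine change of $v$ and an affine change of the target, the cubic is therefore $v^3-3v$. The five points are now $\pm2$ and three points between them with sum zero. So the mean of the two outer points must equal the mean of the three inner points. In the original coordinate $v$ these means are as follows.

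| $b$ | $0$ | $1$ | $9$ | $25$ | $49$ | $\infty$ |
|---|---|---|---|---|---|---|
| outer | $\frac12$ | $-\frac7{16}$ | $-\frac1{32}$ | $-\frac1{96}$ | $-\frac1{48}$ | $\frac{49}2$ |
| inner | $\frac{1891}{33075}$ | $\frac1{48}$ | $-\frac{31}{1080}$ | $-\frac{49}{1800}$ | $-\frac{779}{35280}$ | $\frac{35}3$ |

They never agree.

Now let the type be $(2,2,2,m)$ with $m=3$ or $4$. Each tile has one vertex of order $m$. Label the two edges which avoid this vertex by $x$ and $y$, compatibly with the reflections. The tiles of $P$ at a given vertex of order $m$ form a convex polygon, which we call a sector. Its central angle is $\pi/2$, $\pi$ or $2\pi$, and is a multiple of $\pi/m$. The central angles add up to $2\pi$ for $m=3$ and to $\pi$ for $m=4$.

If there is only one sector, then $P$ is symmetric under reflection in a radial edge. Otherwise there are two sectors, each with three tiles if $m=3$ and with two tiles if $m=4$. Since $P$ is convex, they meet along a full side of each. This side is not radial. The non-radial sides of a sector carry the labels
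$$(x,yy,xx,y)\quad(m=3),\qquad (x,yy,x)\ \text{ or }\ (y,xx,y)\quad(m=4).$$
In each case the label of a side determines the pair consisting of the sector and that side, up to congruence. So there is an isometry from one sector to the other which preserves the common side. An isometry preserving a segment has order at most two. It is therefore a symmetry of $P$, contrary to Lemma 3.1.

*Triangles with $n\le6$.* Here $R$ is unramified outside three fibres, and these contain $S$. By (f) all cross-ratios of $S$ are 7-adic units. But the points $0,1,49,\infty$ have cross-ratio 49.

*Triangles with $n\ge7$.* By (4) the type is $(2,3,r)$ with $r\ge7$, or one of
$$(2,4,5),\quad(2,4,6),\quad(2,4,8),\quad(2,5,5),\quad(3,3,4).$$
The reflection groups of types $(2,4,8)$ and $(3,3,4)$ are contained in the one of type $(2,3,8)$. The group of type $(2,5,5)$ is contained in the one of type $(2,4,5)$. After refining the tiling we may omit these three.

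Each side of $P$ lies on a mirror and joins vertices of even order. Along a mirror such vertices are equally spaced, because the half turn about each of them preserves the tiling. Thus every $s_i$ is a multiple of one of the spacings. To compute them, note that at a vertex of odd order a mirror passes from one kind of edge to the other. For the type $(2,m,r)$ the three edges have hyperbolic cosines
$$\frac{\cos(\pi/m)}{\sin(\pi/r)},\qquad \frac{\cos(\pi/r)}{\sin(\pi/m)},\qquad \cot\frac\pi m\,\cot\frac\pi r .$$

*Type $(2,3,r)$, $r\neq8$.* Define $\alpha>0$ by $\cosh\alpha=1/(2\sin(\pi/r))$. For odd $r$ the spacing is the perimeter, which exceeds $2\alpha>1.09$. For even $r\ge10$ the spacings are $\alpha>1.06$ and the sum of the other two edges, which is larger. Both cases contradict $s_1<1.04$.

*Type $(2,3,8)$.* The spacings are $\alpha=0.764\ldots$, with $\sinh^2\alpha=1/\sqrt2$, and $1.224\ldots$. Lemma 3.2 gives $s_1=\alpha$ and $s_2,s_3\le2\alpha$. By (2),
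$$\cosh s_5\le\cosh\alpha\,\cosh2\alpha\,(2\sinh^2\alpha-1)=\cosh\alpha .$$
So $s_5=\alpha=s_1$, contrary to Lemma 3.1.

*Type $(2,4,5)$.* The spacings are $\beta=0.5306\ldots$ and $1.469\ldots$. Hence $s_1=\beta$ and $s_2,s_3\le3\beta$. Now (2) gives the impossible inequality
$$\cosh s_5\le\cosh3\beta\,(\sinh\beta\sinh3\beta-\cosh\beta)=0.42\ldots$$

*Type $(2,4,6)$.* Put $\sigma_i=\sinh^2s_i$. On the multiples of the three spacings, the function $\sinh^2$ takes the values
$$\tfrac12,\ 3,\ \tfrac{25}2,\ 48,\dots;\qquad 1,\ 8,\ 49,\dots;\qquad 2,\ 24,\dots$$
Lemmas 3.1 and 3.2 give
$$\sigma_1\in\{\tfrac12,1\},\qquad \sigma_2,\sigma_3\in\{\tfrac12,1,2,3,8,\tfrac{25}2\},\qquad \sigma_4,\sigma_5\in\{\tfrac12,1,2,3\}\setminus\{\sigma_1\}.$$
By (3) we have $\sigma_1\sigma_2=\sigma_4\sigma_5$. This leaves $(\sigma_1,\sigma_2)=(\frac12,2)$, $(1,1)$ and $(\frac12,8)$. In the first two cases $\sinh s_1\cosh s_2=\cosh s_1$, so the right side of (2) is negative. In the last case $\sigma_4=\sigma_5=2$, and (2) becomes
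$$3\sqrt{\sigma_3}-\sqrt{3\sigma_3+3}=\sqrt6 .$$
The left side is increasing. It equals $1.73\ldots$ for $\sigma_3=3$ and $3.28\ldots$ for $\sigma_3=8$. So this case is impossible as well. $\square$

## 4. Comparison with Shimura curves

**4.1 Proposition.** *The group $W$ is not arithmetic.*

Suppose that it is. By Proposition 3.3 and (b) we have $W=N(\mathcal O)/k^*$. We use the notation of Sect. 1.

**4.2 Lemma.** *Under this assumption, every prime of $k$ above 3, 5 or 7 divides $\mathfrak{dn}$.*

*Proof.* Suppose that $\mathfrak p\nmid\mathfrak{dn}$ lies above $p\in\{3,5,7\}$. The group in (d) is normal in $\Delta$. So its curve $Y$ is a Galois covering of $\mathbb H/\Delta=\mathbb P^1$. It is branched exactly over $S$, with ramification index two. Let $G$ be the Galois group and let $\mathcal Y$ be the smooth model over a sufficiently large discrete valuation ring above $\mathfrak p$. Since the genus is at least two, $G$ acts on $\mathcal Y$, and faithfully on the special fibre.

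The fixed scheme of a non-trivial element of $G$ is locally given by one equation and does not contain the special fibre. So it is flat over the base, and each fixed point on the special fibre lifts to $Y$. Hence all non-trivial elements in the stabilizer of a closed point are involutions. Since $p$ is odd, this stabilizer acts faithfully on the tangent line. It is thus trivial or of order two. In the latter case it acts by $t\mapsto-t$ in a suitable formal coordinate.

It follows that distinct ramification points have distinct reductions, and that $\mathcal Y/G$ is a smooth model of $\mathbb P^1$ on which the points of $S$ stay distinct. Then all their cross-ratios are $p$-adic units. But $0,1,p^2,\infty$ belong to $S$. $\square$

*Proof of Proposition 4.1.* The group $\Delta$ is generated by five elements. By (c) we get
$$\mu(\Gamma^1)=[\Delta:\Gamma^1]\le32 .$$
Put $T=\prod_{\mathfrak p\mid105}(N\mathfrak p-1)$. The volume formula, Lemma 4.2 and $\zeta_k(2)>1$ give
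$$D^{3/2}\,T<8\,(4\pi^2)^\nu .\tag{5}$$
If $\mathfrak p\mid p$ has ramification index $e$ and residue degree $f$, then $\mathfrak p^{e-1}$ divides the different, and
$$N\mathfrak p^{\,e-1}(N\mathfrak p-1)\ge(p-1)^{ef}.$$
Multiplying over the primes above 3, 5 and 7, we obtain $DT\ge48^\nu$. So (5) implies
$$\sqrt D<8\,(\pi^2/12)^\nu .$$
For $\nu\ge3$ this is false, since a totally real field of such a degree has $D\ge49$.

For $\nu=2$ it leaves $D\in\{5,8,12,13,17,21,24,28,29\}$. The right side of (5) is less than 12469. For $D=5$ the primes 3 and 7 are inert, so $T=8\cdot4\cdot48$ and $D^{3/2}T>17000$. For the other values we use
$$T\ge48^2/\varphi(\gcd(D,105)),$$
where $\varphi$ is Euler's function. In each of these cases $D^{3/2}>8\,\varphi(\gcd(D,105))$, so $D^{3/2}T>18000$. This excludes $\nu=2$.

It remains to treat $k=\mathbb Q$. By (c), the equation $\mu(\Delta)=1$ says that
$$\prod_{p\mid\mathfrak d}\frac{p-1}2\ \prod_{p\mid\mathfrak n}\frac{p+1}2=6 .$$
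The primes 3, 5, 7 contribute at least 1, 2, 3, with equality only if they divide $\mathfrak d$. If $\mathfrak d$ were odd, any other prime would contribute more than 1, and we would get $\mathfrak d=105$. But an indefinite algebra over $\mathbb Q$ ramifies at an even number of primes. Hence $2\mid\mathfrak d$ and $\omega\ge4$.

The covering $\mathbb H/\Gamma^1\to\mathbb P^1$ has group $(\mathbb Z/2)^\omega$ and is unramified outside $S$. The branch sets of its quadratic subcoverings, together with the empty set, form a group of $2^\omega$ even subsets of $S$ under symmetric difference. If no subset has four elements, then the group either is contained in $\{\emptyset,S\}$ or consists of $\emptyset$ and mutually intersecting pairs. Its order is then at most four. Since $\omega\ge4$, the curve $\mathbb H/\Gamma^1$ therefore maps onto an elliptic curve branched at four points of $S$. By (e) the $j$-invariant of this curve is not integral at 2.

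On the other hand, every difference of two of the numbers $1,9,25,49$ has 2-adic valuation 3 or 4. So every cross-ratio $\lambda$ of four points of $S$ satisfies $|v_2(\lambda)|\le4$. Order the four points so that $v_2(\lambda)>0$. Then
$$j=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}$$
has valuation $8-2v_2(\lambda)\ge0$. This contradiction proves the proposition. $\square$

**4.3 Theorem.** *The commensurator of $\Gamma$ in $\mathrm{PSL}(2,\mathbb R)$ is $\Delta$.*

*Proof.* By Proposition 4.1 and (a), the commensurator in $\mathrm{PGL}(2,\mathbb R)$ is discrete. It contains $W$, so it equals $W$ by Proposition 3.3. $\square$

## 5. Square values of quadratic polynomials

**5.1 Theorem.** *The surface $X$ contains exactly 144 irreducible curves of geometric genus at most one. They are the 128 trivial lines and the 16 elliptic curves*
$$x_8=\pm x_1,\quad x_7=\pm x_2,\quad x_6=\pm x_3,\quad x_5=\pm x_4 .$$

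*Proof.* Consider such a curve which is not a trivial line. By Theorems 2.1 and 4.3 its roots are $z=\phi(\tau)$ and $w=\phi(g\tau)$ with $g\in\Delta\setminus\Gamma$. This means $w=-z$. So $F$ is even in the coordinate in which $A=\{\pm1,\pm3,\pm5,\pm7\}$, and $x_{-a}=\pm x_a$.

For each of the 16 choices of signs, the remaining conditions say that $x_a^2=F_0a^2+F_2$ for $a=1,3,5,7$. They define a smooth intersection of two quadrics in $\mathbb P^3$, which is an elliptic curve. $\square$

We return to the arguments $1,\dots,8$ and call $F$ symmetric if $F(9-Z)=F(Z)$.

**5.2 Corollary.** *Let $K$ be the function field of a complex curve of genus at most one. Let $F\in K[Z]$ have degree at most two, and assume that $F(1),\dots,F(8)$ are squares in $K$. Then $F$ is a square in $K[Z]$, or symmetric, or proportional to a polynomial with constant coefficients. For $K=\mathbb C(t)$ the second alternative can be omitted.*

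*Proof.* Unless the third alternative holds, the square roots define a non-constant map from the curve to $X$. Its image is one of the curves of Theorem 5.1. For $K=\mathbb C(t)$ it must be a line. $\square$

The recent preprint [GHX, Theorem 1.1] proves that every entire curve on a smooth projective surface of general type lies in a curve of geometric genus at most one. With this result, the three alternatives of Corollary 5.2 also hold for the field of meromorphic functions on $\mathbb C$.

**5.3 Corollary.** *Let $K$ be a number field such that $X(K)$ is not Zariski dense. Up to square factors in $K^*$, there are only finitely many $F\in K[Z]$ of degree at most two which take square values at $1,\dots,8$ and are neither squares nor symmetric.*

*Proof.* The Zariski closure of $X(K)$ is a finite union of points and curves. By Faltings' theorem each of these curves has geometric genus at most one. Now apply Theorem 5.1. $\square$

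The hypothesis of Corollary 5.3 is the Bombieri–Lang conjecture for $X$. Proofs of that conjecture have recently been announced; see the introduction of [GHX]. Theorem 5.1 depends neither on these announcements nor on [GHX].
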